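# Smoothness of the Fibers of Level-Changing Maps of Local Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Yu proved that the fibers of the level-changing maps between special fibers of local models are Schubert varieties, and asked when all these fibers are smooth. We answer this question for every reductive group, every cocharacter and every pair of parahoric levels, in every characteristic. We also give a rule that computes each fiber at an arbitrary level.

## Introduction

### 0.1. Background

Let $k$ be an algebraically closed field, $\mathbf G$ a connected reductive group over $k((t))$, and $\mu$ a dominant cocharacter. For a spherical set $K$ of affine simple reflections, with parahoric subgroup $\breve{\mathcal K}_K$, put
$$\mathcal A_K=\breve{\mathcal K}_K\operatorname{Adm}(\mu)\breve{\mathcal K}_K/\breve{\mathcal K}_K .$$
These varieties describe the geometric special fibers of local models [PZ13, Zhu14]. An inclusion $J\subseteq K$ gives a level-changing map $\pi_{J,K}:\mathcal A_J\to\mathcal A_K$. We give its fibers the reduced structure (see Remark 1.2).

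He and Yu [HY, Theorem 2.1] proved that every fiber is a Schubert variety in $Y=\breve{\mathcal K}_K/\breve{\mathcal K}_J$, and they computed it when $K$ is maximal special. They noted that singular fibers occur for regular $\mu$, and that one particular map for $GL_n$ has smooth fibers. They asked which maps have only smooth fibers [HY, §3.1]. Later work established Cohen–Macaulayness [HSY] and moduli descriptions [LRVW] of local models, but to our knowledge this question has remained open.

### 0.2. Main results

A fiber is a product over the connected components of $K$, so we may assume that $K$ is connected and $\mathbf G$ is quasi-simple. Let $\Sigma$ be the échelonnage root system, with fundamental coweights $\omega_1,\dots,\omega_n$, and regard $\mu$ as a coweight of $\Sigma$. Put $\Delta=K-J$ and $r=|K|$. If $\mu=0$ or $\Delta=\emptyset$, the fibers are points.

The type and numbering of $K$ are fixed in §1.1. They record the position of $K$ in the affine diagram, so they distinguish $D_3$ from $A_3$ and $B_2$ from $C_2$.

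**Theorem A.** *Let $K$ be connected, $\Delta\ne\emptyset$ and $\mu\neq0$. All fibers of $\pi_{J,K}$ are smooth if and only if, for some choice of the numberings, the data occur in the following table. Here $m,m'\ge0$ are integers.*

| | $\Sigma$ | $\mu$ | $(K,\Delta)$ |
|---|---|---|---|
| 1 | any | any | $Y$ is a projective space or $SL_3/B$ |
| 2 | any | minuscule | $\Delta$ is a single special node |
| 3 | $A_n$ | $m\omega_1$, $m\omega_n$ | any |
| 4 | $A_n$ | $m\omega_1+m'\omega_n$ | $(A_r,\{1,r\})$ |
| 5 | $A_n$ | $m\omega_i+m'\omega_{i+1}$ | $(A_r,\ \Delta\subseteq\{j,j+1\})$ |
| 6 | $B_n,C_n,D_n$ | $m\omega_1$ | $(A_r,\{1,r\})$, $(B_r,\{1\})$, $(D_r,\{1\})$, $(B_2,\{1,2\})$, $(D_3,\{1,3\})$ |
| 7 | $B_n,C_n,D_n$ | $\omega_1$ | $(B_r\text{ or }D_r,\ \Delta\subseteq\{1,r\})$ |
| 8 | $B_n,C_n$ | $m\omega_n$ | $(B_r,\{r\})$, $(C_r,\{r\})$, $(C_2,\{1,2\})$ |
| 9 | $C_n$ | $m\omega_n$ | $(A_r,\ \Delta\subseteq\{j,j+1\})$, $(C_r,\ \Delta\subseteq\{r-1,r\})$ |
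| 10 | $B_n$ | $m\omega_n$, $\omega_{n-1}+m\omega_n$ | $(D_r,\ \Delta\subseteq\{r-1,r\})$ |
| 11 | $D_n$ | $\omega_{n-1}$, $\omega_n$, $\omega_{n-1}+\omega_n$ | $(D_r,\ \Delta\subseteq\{r-1,r\})$ |
| 12 | $B_n,D_n$ | $m\omega_{n-1}+m'\omega_n$ | $(D_3,\{2,3\})$ |
| 13 | $D_n$ | $m\omega_1+\omega_{n-1}$, $m\omega_1+\omega_n$ | $(D_n,\{1\})$ |

In the exceptional types only rows 1 and 2 occur. In the Siegel case with $K$ hyperspecial, all fibers are smooth exactly when $\Delta=\{1\}$ or $\Delta\subseteq\{n-1,n\}$. Taking $\Delta=K$ gives the answer at Iwahori level.

**Corollary B.** *For $K$ connected and $\mu\ne0$, all fibers of $\pi_{\emptyset,K}$ are smooth exactly in the following cases:*

1. *$K$ has type $A_1$ or $A_2$;*
2. *$\Sigma=A_n$ and $\mu$ is a multiple of $\omega_1$ or $\omega_n$;*
3. *$\Sigma=B_n$ or $C_n$, and $(K,\mu)$ is $(B_2,m\omega_1)$ or $(C_2,m\omega_n)$.*

Proposition 1.3 computes every fiber for arbitrary $K$. It combines the acute cone argument of He and Yu with Deodhar's recursion for parabolic cosets. To prove Theorem A, we show that the set of fibers can only grow when a dominant coweight is added to $\mu$, and that smoothness of all fibers passes to subdiagrams of $K$. Section 2 proves smoothness in the listed cases, using the vertexwise criterion of Haines and He. Section 3 produces a singular fiber in every other case.

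## 1. The fibers

### 1.1. Group theoretic data

Let $W_0$, $W_{\rm af}$ and $Q^\vee$ be the Weyl group, affine Weyl group and coroot lattice of $\Sigma$. Let $\tilde W$ be the extended affine Weyl group formed with the full coweight lattice. The Iwahori–Weyl group maps to $\tilde W$, preserving the Bruhat order and bijectively on each $W_{\rm af}$-coset. So we work in $\tilde W$, with
$$\operatorname{Adm}(\mu)=\{w: w\le t^\lambda\text{ for some }\lambda\in W_0\mu\}.$$
Let $P_\mu$ be the convex hull of $W_0\mu$, $C^+$ the dominant chamber, and $\mathfrak a$ the base alcove. For a node $j$ of the affine diagram, $\alpha_j$ is the vector part of the simple affine root and $v_j$ is the opposite vertex of $\mathfrak a$. The minimal representatives of $\tilde W/W_K$ form $\tilde W^K$.

The variety $Y$ is a flag variety of the reductive quotient $G_K$ of $\breve{\mathcal K}_K$. Write $X_\Delta(x)\subseteq Y$ for the Schubert variety of $x\in W_K$. We call the nodes of $\Delta$ *marked*.

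We use Bourbaki's numbering and coordinates. In type $A_n$ we lift to $GL_{n+1}$, so that $v_j=(1^j,0^{n+1-j})$. In types $B_n$ ($n\ge3$), $C_n$ ($n\ge2$) and $D_n$ ($n\ge4$), the walls are $x_i\pm x_l\in\mathbb Z$, together with $x_i\in\mathbb Z$ in type $B$ and $2x_i\in\mathbb Z$ in type $C$. Here $v_j=((\frac12)^j,0^{n-j})$, except that $v_1=e_1$ in types $B,D$ and $v_{n-1}=((\frac12)^{n-1},-\frac12)$ in type $D$.

The type of $K$ is that of $G_K$. In types $B,C,D$ we call a connected $K$ *terminal* in two cases.

- It contains a double edge. We number its nodes $1,\dots,r$ so that this edge joins $r-1$ to $r$, with $r$ an end of the affine diagram. The type is $B_r$ or $C_r$ according as root $r$ is short or long in $G_K$.
- It contains the pair $\{0,1\}$ in type $B$ or $D$, or the pair $\{n-1,n\}$ in type $D$. The type is $D_r$ with $r\ge3$, and the pair is numbered $r-1,r$.

All other connected $K$ have type $A_r$. For $\Sigma=D_4$ these notions depend on the numbering of $\Sigma$, and Theorem A allows any numbering.

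We use diagram automorphisms freely. Thus $W_K$ permutes $r+1$ consecutive coordinates if $K=A_r$ with $r\ge2$, and acts on the last $r$ coordinates if $K$ is terminal. For $K=D_r$ in type $B_n$, this requires the coordinates $\frac12-x_{n+1-i}$. For terminal $K$, node $r$ then has vertex $((\frac12)^n)$, and node $r-1$ of $D_r$ has vertex $((\frac12)^{n-1},-\frac12)$.

### 1.2. The admissible set

For $z\in W_0$, the acute cone $\mathcal C(z)$ consists of those $g$ for which a minimal gallery from $\mathfrak a$ to $g\mathfrak a$ crosses every wall in the direction of $zC^+$. We use the following known results.

**Theorem 1.1.**

1. [HH17, Theorems 1.3, 1.5] *We have $W_J\operatorname{Adm}(\mu)W_J=\operatorname{Adm}(\mu)W_J$. An element $g\in t^\mu W_{\rm af}$ lies in this set if and only if $gv_j\in\operatorname{Adm}(\mu)v_j$ for all $j\notin J$.*
2. [HH17, Theorem 1.3] *For every $z\in W_0$, each point of $\operatorname{Adm}(\mu)v_j$ is obtained from $v_j+z\mu$ by reflections, each subtracting a nonnegative multiple of a coroot that is positive for $zC^+$. In particular $\operatorname{Adm}(\mu)v_j\subseteq v_j+P_\mu$.*
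3. [HH17, §4] *If $\nu\in P_\mu\cap(\mu+Q^\vee)$, then $t^\nu\in\operatorname{Adm}(\mu)$. An element $g\in\mathcal C(z)$ is admissible if and only if $g\le t^{z\mu}$.*
4. [HY, §2.2] *For $w\in\operatorname{Adm}(\mu)\cap\tilde W^K$, the set $\{x\in W_K:wx\in\operatorname{Adm}(\mu)\}$ has a greatest element $x_w$. The Iwahori orbits of these $w$ cover $\mathcal A_K$, and the fibers over the orbit of $w$ are isomorphic to $X_\Delta(x_w)$.*

Let $\mathcal F_K(\mu)$ be the set of all $x_w$. Call $(K,\Delta,\mu)$ *good* if $X_\Delta(x)$ is smooth for all $x\in\mathcal F_K(\mu)$. This makes sense for every dominant coweight $\mu$ of $\Sigma$.

**Remark 1.2.** Suppose that $\operatorname{char}k=p>0$, that $\mathbf G$ is tamely ramified, and that $p\nmid|\pi_1(\mathbf G_{\rm der})|$. Then the scheme-theoretic fibers are reduced. Indeed, affine Schubert varieties are compatibly Frobenius split [PR08, Theorem 8.4 and §9], so $\mathcal A_J$ has reduced intersection with the preimage of any Schubert variety of level $K$. Over the open cell, this intersection is the product of the cell and the fiber.

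### 1.3. Algorithm

Let $u\in\tilde W^K$, and let $y=s_{i_1}\cdots s_{i_N}\tau$ be a reduced expression with $\ell(\tau)=0$. Read its letters $s$ from left to right:

- if $su<u$, replace $u$ by $su$;
- if $su=us_j$ with $j\in K$, record $s_j$;
- otherwise do nothing.

Let $m_K(u,y)$ be the Demazure product of the recorded letters, in order.

**Proposition 1.3.** *We have $u\le y$ if and only if the procedure ends at $\tau$. In that case $m_K(u,y)=\max\{x\in W_K:ux\le y\}$. Moreover,*
$$x_w=m_K(w,t^{z\mu}),$$
*where $z$ is any element with $ww_Kp-p\in z\overline{C^+}$, for $w_K$ the longest element of $W_K$ and $p$ a point of $\mathfrak a$.*

The first part is the recursion behind Deodhar's theorem on coset maxima [Deo87]; see also [OR].

*Proof.* Write $y=sy'>y'$. Then $g\le y$ if and only if $\min(g,sg)\le y'$. In the three cases, $\min(ux,sux)$ equals $sux$, $u\min(x,s_jx)$ and $ux$ respectively. Since $\min(x,s_jx)\le x'$ is equivalent to $x\le s_j*x'$, the first two claims follow by induction.

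The choice of $z$ gives $ww_K\in\mathcal C(z)$. As in [HY, §2.4], it follows that $wW_K\subseteq\mathcal C(z)$. Now apply Theorem 1.1(3). ∎

### 1.4. Comparing fibers

Call $T\subseteq K$ *active* if some $\lambda\in W_0(-\mu)$ satisfies $\langle\lambda,\alpha_i\rangle\ge0$ for all $i\in K$, with strict inequality for $i\in T$.

**Lemma 1.4.** *Let $K'\subseteq K$.*

1. *$\mathcal F_K(\mu)\subseteq\mathcal F_K(\mu+\mu')$ for every dominant $\mu'$.*
2. *If the left descent set of $y\in W_K$ is active, then $y\in\mathcal F_K(\mu)$.*
3. *If $y\in\mathcal F_K(\mu)$, $u\in\tilde W^{K'}$ and $u\le y$, then $m_{K'}(u,y)\in\mathcal F_{K'}(\mu)$.*
4. *If $(K,\Delta,\mu)$ is good, so is $(K',\Delta\cap K',\mu)$.*

*Proof.* (1) Choose $z$ with $wW_K\subseteq\mathcal C(z)$, and put $h=t^{z\mu'}$. For $g\in\mathcal C(z)$, concatenate minimal galleries from $\mathfrak a$ to $h\mathfrak a$ and from $h\mathfrak a$ to $hg\mathfrak a$. The result crosses all walls in the direction of $zC^+$, so it is minimal. Thus $hg\in\mathcal C(z)$ and $\ell(hg)=\ell(h)+\ell(g)$. Consequently $hw\in\tilde W^K$, and $hwx\le ht^{z\mu}$ is equivalent to $wx\le t^{z\mu}$. Hence $x_{hw}=x_w$.

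(2) Let $\lambda$ witness activity, and put $\lambda'=y^{-1}\lambda$ (linear action). Then $y$ is minimal in its coset under the stabilizer of $\lambda$ in $W_K$. Hence $t^{\lambda'}$ and $y$ make the same positive roots of $W_K$ negative, namely those whose vector part is positive on $\lambda'$. So $w=t^{\lambda'}y^{-1}$ lies in $\tilde W^K$ when $\lambda$ is taken $K$-antidominant, that is, after replacing the witness by its negative, which lies in $W_0\mu$; we make this replacement throughout. Since $wy=t^{\lambda'}$ is maximal in $\operatorname{Adm}(\mu)$, we get $x_w=y$.

(3) If $y=x_w$, take the fiber over $wu$.

(4) Write an element of $\operatorname{Adm}(\mu)\cap\tilde W^{K'}$ as $wu$, with $w\in\tilde W^K$ and $u\in W_K$. Let $Y'\subseteq Y$ be the orbit of the base point under the standard Levi subgroup of type $K'$. By Theorem 1.1(1), the fiber over $wu$ is isomorphic to $X_\Delta(x_w)\cap uY'$. Now $uY'$ is a connected component of the fixed locus in $Y$ of a subtorus of the maximal torus. The fixed locus of a torus on a smooth variety is smooth. ∎

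By (2), every Schubert variety of $Y$ occurs when $\mu$ is regular. This extends [HY, Corollary 3.3] to all levels.

### 1.5. Vertices

Fix $w\in\operatorname{Adm}(\mu)\cap\tilde W^K$, and put $X=X_\Delta(x_w)$ and $X_j=X_{\{j\}}(x_w)$. By Theorem 1.1(1), $X$ is the intersection of the preimages of the $X_j$ for $j\in\Delta$. The torus-fixed points of $X_j$ correspond to
$$Z_j=\{z\in W_Kv_j: wz\in\operatorname{Adm}(\mu)v_j\}.$$
Another representative of $wW_K$ translates all the $Z_j$ by one element of $W_K$.

The point $p_j=w^{-1}v_j$ is $K$-dominant. The next lemma gives the cases in which we will use the formula
$$Z_j=\{z\in W_Kv_j: z-p_j\in P_\mu\}.\tag{1.1}$$
For $\Sigma=C_n$ and $\mu=m\omega_n$ it is due to Haines–Ngô and Görtz [HN02, Gö05]. For minuscule coweights in types $B,D$, see [Sm11].

**Lemma 1.5.** *Let $v_j+\nu\in t^\mu W_{\rm af}v_j$ with $\nu\in P_\mu$. Then $v_j+\nu\in\operatorname{Adm}(\mu)v_j$ in each of these cases:*

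- *$v_j$ is special;*
- *$\Sigma=B_n,C_n,D_n$ and $\mu=m\omega_1$;*
- *$\Sigma=C_n$ and $\mu=m\omega_n$.*

*For $\Sigma=B_n$, $\mu=m\omega_n$ and $j\ge2$, the conclusion fails exactly when*
$$\nu\in\mathbb Z^n,\qquad|\nu_1|=\dots=|\nu_j|=m,\qquad\nu\notin\mu+Q^\vee.\tag{1.2}$$
*In particular it never fails for $j=n$.*

*Proof.* If $\nu\in\mu+Q^\vee$, use $t^\nu$. This covers special vertices. Otherwise it suffices to reach such a $\nu$ by reflections that stay in $v_j+P_\mu$ and increase the distance from $v_j$, because undoing such a reflection goes down in the Bruhat order. The polytope $P_\mu$ is an $\ell^1$-ball for $m\omega_1$ and a cube for $m\omega_n$.

Call $i$ *mismatched* if $\nu_i\notin\mu_i+\mathbb Z$. There are equally many mismatched indices $i\le j$ and $l>j$. If $i\le j<l$ are both mismatched, or both not, then adding any of $\pm\frac12e_i\pm\frac12e_l$ to the point is a reflection.

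We remove the mismatches in pairs. In the cube, raise $|\nu_i|$ and $|\nu_l|$ by $\frac12$. In the $\ell^1$-ball, raise the larger and lower the smaller. We reach $\nu\in\mu+\mathbb Z^n$, which settles type $C$. In types $B$ and $D$, the parity of the coordinate sum may still be wrong.

For $\mu=m\omega_1$, wrong parity gives $\|\nu\|_1\le m-1$. In type $B$, raise $|\nu_1|$ by $1$. In type $D$, raise $|\nu_1|$ and $|\nu_n|$ by $\frac12$ and remove the new mismatched pair.

For the cube in type $B$, the two ways of removing the last mismatched pair are both allowed and give opposite parities. If there was no mismatch and $|\nu_i|<m$ for some $i\le j$, raise $|\nu_i|$ by $1$. Only (1.2) remains. In that case apply Theorem 1.1(2), with $z$ a sign change such that $z\mu$ and $\nu$ agree in the first $j$ coordinates. Only coroots in the last $n-j$ coordinates can then be subtracted. The corresponding reflections preserve the parity, so the point is not admissible. ∎

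## 2. The smooth cases

We show that $X$ is smooth in each row of Theorem A. From now on, subscripts on $X_j,Z_j,p_j$ refer to the numbering of $K$, and $F_\bullet$ is the standard flag. In row 1 all Schubert varieties of $Y$ are smooth. Every use of (1.1) below is covered by Lemma 1.5.

### 2.1. Minuscule coweights

In row 2, the points of $\mu+Q^\vee$ in $P_\mu$ are the shortest vectors of that coset. Hence $Z_j$ consists of the points of its $W_K$-orbit nearest to $p_j$. These form one orbit under the stabilizer of $p_j$ in $W_K$, a standard parabolic subgroup. So $X$ is a flag variety of a Levi subgroup.

### 2.2. Bounds on coordinates

In rows 3, 5 and 8–11, the condition $z-p_j\in P_\mu$ amounts to bounds on the individual coordinates. In rows 10 and 11 the other inequalities of $P_\mu$ follow from the parity of the coordinate sum. Since $p_j$ is $K$-dominant, the constrained coordinates form initial or final segments.

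*Row 3.* By duality take $\mu=(m,0,\dots,0)$. There are only lower bounds, so $X_j=\{V_j\supseteq F_{a_j}\}$ with $a_j$ nondecreasing. Thus $X$ is a tower of Grassmann bundles.

*Rows 5 and 9 with $K=A_r$.* Here $X_j=\{F_a\subseteq V_j\subseteq F_b\}$, which we call a sub-Grassmannian. For two marked nodes we use the following fact.

(∗) *A Schubert variety of flags $V_j\subset V_{j+1}$ whose two projections are sub-Grassmannians is smooth.*

This is clear if a projection is a point. Otherwise the top fixed points of the projections are index sets $[1,a]\cup[c,b]\subset[1,a']\cup[c',b']$ that differ by one element. So $a=a'$ or $b=b'$. The variety is a projective bundle over $X_j$ in the first case and over $X_{j+1}$ in the second.

*Rows 8, 10 and 11.* At a node parametrizing maximal isotropic subspaces, $X_j=\{V\supseteq F_a\}$, which is smooth. If both such nodes of $D_r$ are marked, the conditions are $V^+\supseteq F_a$ and $V^-\supseteq F_b$, say with $a\le b$. Then $X$ is the bundle of hyperplanes of $V^-/F_a$ over a smooth base.

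For $(C_2,\{1,2\})$, the only singular Schubert variety is the preimage of the cone in the three-dimensional quadric. It is excluded because $X_2$ is smooth.

*Row 9 with $K=C_r$.* The point $p_{r-1}$ has exactly one coordinate in $\mu_1+\mathbb Z$, and $p_r$ differs from it only there, by $\pm\frac12$. Among the last $r$ coordinates of $p_{r-1}$, let $a$ be the number equal to $\mu_1+\frac12$, and $b$ the number that are at least $\mu_1$. Then
$$X_{r-1}=\{F_a\subseteq V_{r-1}\subseteq F_b^\perp\},\qquad X_r=\{F_{a'}\subseteq V_r\},\qquad a\le a'\le b\le a+1 .$$
The alternating form on $F_b^\perp/F_a$ has corank at most one. So the isotropy equations are transversal and $X_{r-1}$ is smooth. If both nodes are marked, $X$ is a $\mathbb P^1$-bundle over $X_{r-1}$ when $a'=a$, and a projective bundle over $X_r$ when $a'=b$.

### 2.3. Bounds on the $\ell^1$-norm

In rows 4, 6, 7 and 13, the condition in (1.1) is
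$$\|z-p_j\|_1\le\|\mu\|_1 .$$
In row 4 we use the lift $\mu=(m,0,\dots,0,-m')$. In row 13 all coordinates of $z-p_j$ lie in $\frac12+\mathbb Z$. The norm bound therefore implies the first $n-2$ dominance inequalities, and the last two follow by parity.

*The pair $(A_r,\{1,r\})$.* The two vertex orbits have the form $\{q+ce_i\}$ and $\{q'-c'e_i\}$. The coordinates of $p_1-q$ and $p_r-q'$ are multiples of $c$ and $c'$ respectively. So the distance takes at most two values on each orbit. If $Z_1$ and $Z_r$ are both proper subsets, they are therefore indexed by
$$\{i:(p_1)_i>q_i\}\quad\text{and}\quad\{i:(p_r)_i<q'_i\}.$$

These sets are disjoint. In type $A$, we have $q_i=0$, $q_i'=1$ and $(p_1)_i\le(p_r)_i$. In the other types, $q_i=0$, $q'_i=\frac12$ and $\|p_1-p_r\|_\infty\le\frac12$, and $p_r$ shares every nonintegral coordinate of $p_1$. Hence the incidence relation is automatic, and $X$ is a product of projective spaces. If one of $Z_1,Z_r$ is the full orbit, $X$ is a projective bundle over a projective space.

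*Quadrics.* For $(B_r,\{1\})$ and $(D_r,\{1\})$ the orbit is $\{q\pm ce_i\}$. For each $i$, one of these two points has the largest possible distance $\|q-p_1\|_1+c$ from $p_1$. So $Z_1$ is the full orbit or contains no opposite pair. Thus $X_1$ is the whole quadric or a linear space.

This also settles $(D_3,\{1,3\})$ by (∗), and $(B_2,\{1,2\})$ by the argument used for $(C_2,\{1,2\})$.

*Row 7.* The coordinates of $p_r$ lie in $\frac12+\mathbb Z$. If $p_r$ is not of the form $((\frac12)^{n-r},\pm\frac12,\dots,\pm\frac12)$, then $X_r$ is a point. Otherwise its signs define a maximal isotropic subspace $F$, and
$$X_r=\{V:\dim(V\cap F)\ge r-1\}.$$
This is a point or a projective space.

Let $\Delta=\{1,r\}$. If $X_r$ is a point, then $X\cong X_1$. If $X_1$ is the whole quadric, then $X$ is a projective bundle over $X_r$. In the remaining case, every point $q\pm ce_i$ of $Z_1$ has the sign of $(p_1)_i\neq0$. Since $\|p_1-p_r\|_\infty\le\frac12$, this is the sign of $(p_r)_i$. Hence $X_1\subseteq\mathbb P(F)$. The map $X\to X_1$ is then the restriction of a $GL(F)$-homogeneous bundle over $\mathbb P(F)$. Its fiber at a line $\ell$ is the analogue of $X_r$ for $\ell^\perp/\ell$, so $X$ is smooth.

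### 2.4. Row 12

Write $\mu=(c,\dots,c,d)$. The polytope $P_\mu$ is defined by $\|x\|_\infty\le c$ and $\epsilon\cdot x\le c_\epsilon$ for $\epsilon\in\{\pm1\}^n$. Here $c_\epsilon=(n-1)c+d$ in type $B$, and $c_\epsilon=(n-1)c+d\prod_i\epsilon_i$ in type $D$.

The variety $Y$ has just one singular Schubert variety, and both its projections are planes. Suppose this is $X$. Then $Z_3$ and $Z_2$ omit exactly the points $z$ and $z'$ whose last three signs are $(-,-,+)$ and $(-,-,-)$. Put $\nu=z-p_3$ and $\nu'=z'-p_2$, so that $\|\nu-\nu'\|_1\le2$.

Each coordinate of $z$ is shared with a point of $Z_3$, so $\|\nu\|_\infty\le c$. By parity, $\epsilon\cdot\nu\ge c_\epsilon+2$ for some $\epsilon$. The three points of $Z_3$ satisfy the inequality for $\epsilon$, which forces $\epsilon$ to end in $(-,-,+)$. Likewise $\epsilon'\cdot\nu'\ge c_{\epsilon'}+2$ for some $\epsilon'$ ending in $(-,-,-)$. Therefore
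$$(\epsilon+\epsilon')\cdot\nu\ge c_\epsilon+c_{\epsilon'}+2 .$$
But if $\epsilon$ and $\epsilon'$ differ in $h\ge1$ places, the left side is at most $2(n-h)c\le c_\epsilon+c_{\epsilon'}$. This contradiction completes the "if" part of Theorem A.

## 3. The singular cases

### 3.1. Some singular Schubert varieties

We write signed permutations in one-line notation, with $\bar i=-i$.

**Lemma 3.1.** *Each $X_\Delta(y)$ in the following table is singular. Hence the listed descent set is not active for a good triple.*

| | $(K,\Delta)$ | $y$ | left descents |
|---|---|---|---|
| S1 | $(A_r,\{1,r\})$, $(A_3,\{1,2,3\})$ | $(i+1,\dots,r+1,1,\dots,i)$, $1<i<r$ | $\{i\}$ |
| S2 | $(A_3,\Delta\ni2)$ | $s_1s_2s_3s_2s_1$ | $\{1,3\}$ |
| S3 | $(B_r,\{1\})$ with $2\le i\le r$; $(D_r,\{1\})$ with $2\le i<r$ | minimal with $y(1)=\bar i$ | $\{i\}$; but $\{r-1,r\}$ for $i=r-1$ in $D_r$ |
| S4 | $(B_r,\{1,r\})$, $r\ge2$; $(C_r,\{1,2\})$, $r\ge3$; $(C_r,\{2\})$, $r\ge4$; $(C_3,\{1,2,3\})$ | $(\bar r,\dots,\bar1)$ | $\{r\}$ |
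| S5 | $(C_r,\{1,r\})$, $r\ge3$ | $(\bar r,\overline{r-1},1,\dots,r-2)$ | $\{r\}$ |
| S6 | $(B_3\text{ or }C_3,\Delta\ni2)$ | $(\bar1,2,3)$ | $\{1\}$ |
| S7 | $(C_3,\{2\})$, $(C_3,\{1,2\})$ | $(\bar2,3,1)$ | $\{2\}$ |
| S8 | $(B_3,\{3\})$, $(B_3,\{1,3\})$ | $(\bar2,\bar1,3)$ | $\{2\}$ |
| S9 | $(B_3,\{3\})$ | $s_3s_1s_2s_3$ | $\{1,3\}$ |

*Proof.* S3 is the quadric cone cut out by $F_{i-1}^\perp$. S2 and the first case of S4 are preimages of such cones. S1 is the hypersurface $x_iy_i+x_{i+1}y_{i+1}=0$ in $\mathbb P^i\times\mathbb P^{r+1-i}$, or its preimage.

The symplectic cases of S4 are defined by $V_2\subseteq F_{r-2}^\perp$, and by $V_1\subseteq F_{r-1}^\perp$ if $1\in\Delta$. In the smooth variety of all such linear subspaces, isotropy of $V_2$ is one reduced equation with no linear term at the base point. The case $(C_3,\{1,2,3\})$ is a preimage of $(C_3,\{1,2\})$.

In S5, the quotient $V_r/F_{r-2}$ is locally the graph of a symmetric $2\times2$ matrix $M$. The condition $V_1\subseteq F_{r-1}^\perp$ becomes $M_{11}x_{r-1}+M_{12}x_r=0$.

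For S6–S9 we use the Carrell–Peterson method: more torus-stable curves pass through the base point than the dimension allows. In S6 and S7 we may unmark node 1, since $ys_1<y$. Then S6, S7 and S9 have dimension 4 and contain five such curves, in the following root directions.

- S6: $e_1-e_3$, $e_2-e_3$, $e_1$, $e_2$, and either $e_3$ (if $3\in\Delta$) or $e_2+e_3$ (if not).
- S7: $e_1\pm e_3$, $e_2\pm e_3$, $e_2$.
- S9: $e_1$, $e_2$, $e_3$, $e_1+e_3$, $e_2+e_3$.

In S8 with $\Delta=\{3\}$, the dimension is 5 and all six curves occur. With $\Delta=\{1,3\}$, the dimension is 6 and seven curves occur, all but the one for $e_1$. The last assertion is Lemma 1.4(2). ∎

### 3.2. Fibers over translations

**Lemma 3.2.** *The following data are not good.*

| | $\Sigma$, $\mu$ | $(K,\Delta)$ | $\nu$ |
|---|---|---|---|
| T1 | $B_n,C_n,D_n$; $2\omega_1$ | $B_3$ or $D_4$; $r\in\Delta\subseteq\{1,r\}$ | $0$ |
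| T2 | $B_n$; $2\omega_{n-1}$ | $D_4$; $4\in\Delta\subseteq\{3,4\}$ | $(2^{n-4},(-1)^4)$ |
| T3 | $D_n$, $n\ge5$; $(1^{n-1},\pm1)$ | $D_4$; $4\in\Delta\subseteq\{3,4\}$ | $(\mp1,1^{n-5},0^4)$ |
| T4 | $B_n$; $\omega_n$ | $D_n$; $1\in\Delta\subseteq\{1,n-1,n\}$ | $e_2$ ($n$ odd), $e_1+e_2$ ($n$ even) |
| T5 | $B_n$; $\omega_n$ | $C_3$; $2\in\Delta$ | $(1^{n-2},0,0)$ |

(T6) *Nor is $(D_r,\{1\},2\omega)$ good if $\Sigma$ is simply laced, $r\ge5$, node 1 of $K$ is special, $\omega$ is minuscule, and some $\lambda\in W_0\omega$ restricts to a half-spin weight of $D_r$.*

*Proof.* Take the fiber over the admissible element $t^\nu$. For a marked vertex $v$, we test the vectors $\nu+z-v$ with $z\in W_Kv$, using Lemma 1.5. In T1–T5 exactly one pair $(v,z)$ fails:

- in T1–T3, at node $r$, the point with all its last $r$ signs negative;
- in T4, at node 1, the point $\frac12e_2$;
- in T5, at node 2, the point ending in $(\frac12,-\frac12,0)$, by (1.2).

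So the fiber is the preimage of a Schubert divisor. In T1–T4 this divisor is singular by S3 or S8. In T5 it lies in the variety of isotropic planes of a six-dimensional symplectic space. Its equation is the determinant of the pairing of $V_2$ with $F_2$. At the base point this has leading term $ac-b^2$, so the divisor is singular.

For T6, write the orbit as $\{q\pm e_i\}$ with $v=q+e_1$. We may assume that $\lambda$ restricts to $(\frac12,\dots,\frac12,\pm\frac12)$. Take $\nu=2\lambda-(e_{r-1}\pm e_r)\in P_\mu$, which restricts to $(1^{r-2},0,0)$. Both $\nu$ and its conjugate $\nu-2e_1$ lie in $P_\mu$. The vector $\nu-e_1+e_2$ has the same length as $\mu$ but pairs to $3$ with the root $e_2+e_3$. So it is not a vertex of $P_\mu$, and it lies outside. Thus $Z_1$ is proper and contains an opposite pair, and the fiber is a cone from S3. ∎

### 3.3. Classification

Assume that $(K,\Delta,\mu)$ is good and not in row 1. By Lemma 1.4(1) and (4), we may apply the tests above to any subdiagram of $K$, and to any dominant $\mu'$ with $\mu-\mu'$ dominant. In classical coordinates, active sets are found by choosing entries of a conjugate of $-\mu$ and sorting them.

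A path with two nonadjacent marked nodes contains a subpath as in S1. A path with a marked interior node contains one as in S2.

#### 3.3.1. Type $A_n$

If two nonadjacent nodes are marked, S1 gives $\mu_2=\mu_n$. If an interior node is marked, S2 shows that $\mu$ has no four entries $a>b\ge c>d$. This means $\mu=m\omega_i+m'\omega_{i+1}$. We obtain row 4 or row 5, and row 3 if both situations occur.

#### 3.3.2. Paths in types $B_n$, $C_n$, $D_n$

Until §3.3.6, assume $\Sigma\ne D_4$. For a nonterminal path $K'\subseteq K$ we claim:

(a) *If two nonadjacent nodes of $K'$ are marked, then $\mu=m\omega_1$.*

(b) *If an interior node of $K'$ is marked, then $\Sigma=C_n$ and $\mu=m\omega_n$.*

For (a), if $\mu_2>0$ we can choose two entries positive and two nonpositive. An interior node is then active, contrary to S1.

For (b), we may take $K'=A_3$. Put $\sigma=s_1s_2s_3s_2s_1$. By S2, it suffices to show that $\sigma\in\mathcal F_{K'}(\omega_i)$ for every $i$, except $i=n$ in type $C$.

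For $2\le i\le n-2$, use the entries $(1,0,0,-1)$. For the other $i$, extend $K'$ inside the affine diagram to a terminal diagram $K''$ of rank $h\ge4$ whose first three nodes form $K'$. We apply Lemma 1.4(2) and (3) to $K''$.

- Let $i=1$. Node 1 of $K''$ is active. The minimal $y$ with $y(1)=\bar1$ gives $m_{K'}(1,y)=\sigma$.

- Let $\Sigma=C_n$ and $i=n-1$. Node $h-1$ is active. Take
$$y=(\overline{h-1},h,\overline{h-2},1,\dots,h-3),\qquad u=(1,2,\bar h,\overline{h-1},3,\dots,h-2).$$
The only left descent of $y$ is $h-1$. The tableau criterion gives $u\sigma\le y$, and the first two entries give $uw_{K'}\not\le y$.

- Let $\Sigma=B_n$ or $D_n$ and $i\ge n-1$. Take $K''=D_h$. In type $D_n$ choose it with $h<n$, which is possible since $n\ge5$. Node $h-1$ is active. Take
$$y=(h,\overline{h-1},\overline{h-2},1,\dots,h-3),\qquad u=(1,h-2,h-1,h,2,\dots,h-3).$$
The only left descent of $y$ is $h-1$, and $y=u\sigma s_{e_2+e_3}>u\sigma$. The elements $uw_{K'}$ and $y$ send the dominant weight $e_1+e_2$ to $\alpha_h$ and $-\alpha_{h-1}$. A Bruhat chain from $uw_{K'}$ to $y$ could change this weight only by the commuting reflections $s_{h-1}$ and $s_h$. So $uw_{K'}\not\le y$.

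In the last two cases $m_{K'}(u,y)=\sigma$, since $w_{K'}$ is the only element above $\sigma$. This proves (b). If $K$ is nonterminal, (a) and (b) give rows 6 and 9.

#### 3.3.3. Terminal $K=B_r$

Suppose a node smaller than $r$ is marked. The terminal subdiagram starting at the last such node is $(B_h,\{1\})$ or $(B_h,\{1,h\})$.

Assume $\mu_2>0$. The first case contradicts S3. The second contradicts S4 if $\mu_h>0$. If $\mu_h=0$, it contradicts S8 on the last three nodes, with entries $(\mu_1,\mu_2,0)$. So $\mu=m\omega_1$. Then (b) and S6 give $\Delta\subseteq\{1,r\}$.

If $\Delta=\{r\}$, then $r\ge3$. Now S8 gives $\mu_2=\mu_n$, and S9 gives $\mu=m\omega_1$ or $m\omega_n$.

Finally, if $\mu=m\omega_1$, $r\ge3$ and $r\in\Delta$, then T1 gives $m=1$. We obtain rows 6–8.

#### 3.3.4. Terminal $K=C_r$

Suppose $\mu_1>\mu_n$. Node $r$ is unmarked by S3 and S4, applied to the last two nodes in reverse order. If $r\ge3$, node $r-1$ is then unmarked by S6 or S7. Nodes $2,\dots,r-2$ are unmarked by (b). This leaves row 1. Hence $\mu=m\omega_n$, and the last node of every terminal subdiagram is active.

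Suppose some node $j\le r-2$ is marked, and take the largest such $j$.

- If $r-1\in\Delta$, then (a) forces $j=r-2$, contrary to S4.
- If $r-1\notin\Delta$ and $r\in\Delta$, this contradicts S5.
- Otherwise $j\ge2$, and the nodes $j-1,\dots,r$ contradict S4.

So $\Delta\subseteq\{r-1,r\}$. If $\Sigma=B_n$ and $r\ge3$, then T5 excludes $r-1$. We obtain rows 8 and 9.

#### 3.3.5. Terminal $K=D_r$

*Suppose a node at most $r-2$ is marked.* Let $K'=D_h$ start at the last such node.

Assume first that $\mu_2>0$. By (a), either $h=3$ or node 1 is the only marked node of $K'$. Then S2 or S3 gives $\mu_2=|\mu_n|$. Up to symmetry, $\mu=m\omega_1+m'\omega_n$ with $m'>0$.

If $h<n$, enlarge $K'$ to $D_l$ with $l=h+1$, so that $K'=\{2,\dots,l\}$. One of the last two nodes is active, say $l$. The element
$$y=(s_ls_{l-2}\cdots s_1)(s_{l-1}s_{l-2}\cdots s_2),$$
followed by $s_4$ when $l=4$, has left descent set $\{l\}$. We obtain $m_{K'}(1,y)$ by deleting $s_1$ and taking the Demazure product. For $l=4$ this is the element of S2. For $l>4$ it gives the cone of S3 with $i=h-1$.

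Hence $h=n$. Type $B$ is excluded by T4. In type $D$, T6 gives $m'=1$, which is row 13.

If instead $\mu=m\omega_1$, then (b) and S1 on the last three nodes give $\Delta\subseteq\{1,r\}$, up to symmetry.

*Suppose $\Delta\subseteq\{r-1,r\}$.* If both nodes are marked, S1 on the last three nodes gives $\mu_1=\mu_{n-1}$. For $r=3$ this is row 12.

If $\Delta=\{r\}$, then $r\ge4$. Apply S3 and triality to the last four nodes: neither $\{2\}$ nor $\{1,3\}$ is active. The first condition gives $\mu_2=\mu_{n-1}$. The second then gives $\mu_2=0$ or $\mu_1=\mu_{n-1}$.

In both situations, if $r\ge4$ and node $r$ is marked, T1–T3 bound the coefficients of $\mu$. The coefficients of $\omega_1$ and $\omega_{n-1}$ are at most one, and in type $D$ so is that of $\omega_n$. The remaining cases are therefore in rows 6, 7, 10 and 11.

#### 3.3.6. Type $D_4$

If $r=3$, number $\Sigma$ so that $K=D_3$. The argument of §3.3.5 then applies without using (a) or (b).

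Let $r=4$, and move $K$ to the finite diagram. If the central node were marked, the three subdiagrams of rank three would force $\mu$ to be a multiple of each of $\omega_1,\omega_3,\omega_4$.

If $\Delta=\{1\}$, then S3 gives $\mu=m\omega_1+m'\omega_4$ up to symmetry. By T1 and triality, $m'\le1$. This is row 6 or 13.

If $\Delta\supseteq\{3,4\}$, then S1 gives $\mu=m\omega_3+m'\omega_4$. Marking node 1 as well would force $\mu=0$. By T1 and triality, $m,m'\le1$. This is row 11.

#### 3.3.7. Types $E_6$, $E_7$, $E_8$

All root subsystems of type $A_3$ are conjugate. Each $\omega_i$ restricts to the middle fundamental coweight of one of them. If $i$ is not a leaf, take $i$ and two neighbors. If $i$ is a leaf, it is node 1 of a subdiagram $D_h$, and we take $D_3$ on the first three coordinates. By S1, no two nonadjacent nodes are marked.

It follows that $(K,\Delta)$ contains $(A_3,\Delta\ni2)$, or else $\Delta$ is a single leaf of $K$ and $(K,\Delta)$ contains $(D_h,\{1\})$ with $h\ge4$.

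Suppose $\mu$ is not a multiple of a minuscule coweight. We reduce to a nonminuscule $\omega_i$, or to $\omega_1+\omega_6$ in $E_6$. Each of these restricts to the highest coroot of a connected subdiagram of rank at least three. Hence it restricts to the highest coroot of some $A_3$. This contradicts S2 in the first case. In the second it gives sorted entries with $\lambda_2>|\lambda_h|$, contrary to S3.

So $\mu=m\omega$ with $\omega$ minuscule. Conjugates of $\omega$ restrict to both middle and end fundamental coweights of $A_3$. Hence they restrict to both vector and half-spin weights of every $D_h$. Every subdiagram $A_3$ forms the first three nodes of some $D_h$ with $h\ge4$. The argument for $i=1$ in §3.3.2 therefore excludes $(A_3,\Delta\ni2)$.

Thus $\Delta=\{j\}$ is a leaf of $K$. If $j$ is special, then $h=5$ in $E_6$ and $h=6$ in $E_7$. So T6 gives $m=1$, which is row 2.

For nonspecial $j$, consider the following word in $E_7$:
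$$7\,6\,5\,4\,2\,3\,1\,4\,3\,5\,4\,2\,6\,5\,4\,3\,1\,7\,6 .$$
Applied successively to $\omega_7$, each letter lowers the weight. So every prefix is reduced and has left descent set $\{7\}$. Likewise, letters 2–9 form a word in $E_6$ with left descent set $\{6\}$.

Up to diagram automorphisms, the following table covers all cases. It uses the numbering of $\Sigma$, and $K'$ is the subdiagram $D_h$.

| $\Sigma$ | $K'$ | $j$ | $y$ | $u$ | recorded letters |
|---|---|---|---|---|---|
| $E_6$ | $\{2,3,4,5\}$ | 3 | letters 2–9 | $1$ | $5\,4\,2\,3\,4\,3$ |
| $E_7$ | $\{2,3,4,5\}$ | 3 | letters 1–9 | $1$ | $5\,4\,2\,3\,4\,3$ |
| $E_7$ | $\{2,3,4,5\}$ | 2 | letters 1–13 | $s_5s_6$ | $5\,4\,2\,3\,4\,3\,4\,2$ |
| $E_7$ | $\{1,\dots,5\}$ | 1 | letters 1–19 | $s_6s_5s_7s_6$ | $5\,4\,2\,3\,1\,4\,3\,4\,2\,4\,3\,1$ |

In each row, the recorded letters after the initial 5 give a maximal linear subspace of the quadric. The letter 5 enlarges it to the cone of S3 with $i=h-1$. By Lemma 1.4(2) and (3) this cone is a fiber, a contradiction.

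#### 3.3.8. Type $F_4$

Up to scaling, the orbits of the fundamental coweights contain
$$\omega_1:(1,1,0,0),\quad\omega_2:(2,1,1,0),\quad\omega_3:(3,1,1,1),(1,1,1,0),\quad\omega_4:(1,0,0,0),(1,1,1,1).$$
The reflection group of $\{0,1,2,3\}$ is the group of signed permutations of these coordinates.

Suppose $K\supseteq\{0,1,2\}$. By S1, nodes 0 and 2 are not both marked. Node 1 is unmarked by S2. For $\omega_1$ use the entries $(1,0,0,-1)$. For the other coweights, use the argument for $i=1$ in §3.3.2 with $K''=\{0,1,2,3\}$.

Since we are not in row 1, $K$ therefore contains the double edge. First let root 2 be long in $G_K$. Node 2 is unmarked by S3 and S4.

Suppose node 3 is marked. Then S6 excludes $4\in K$. The required activity follows from the Coxeter symmetry $i\mapsto5-i$, since each orbit has three entries with a unique largest one. So $1\in K$. Now S8 excludes $\omega_1,\omega_2,\omega_3$, and S4 excludes $\omega_4$ if node 1 is marked. In the remaining case take
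$$y=s_4s_3s_2s_3s_1s_2s_3s_4s_3,\qquad u=s_2s_3s_4 .$$
The only left descent of $y$ is 4, and $m_{\{1,2,3\}}(u,y)=s_3s_1s_2s_3$. This contradicts S9.

So node 3 is unmarked. Then S3 excludes nodes 0 and 1, and only $(F_4,\{4\})$ remains. Put $c=s_2s_3s_1s_2s_3s_4$.

| $y$ | left descent | even Betti numbers of $X_{\{4\}}(y)$ |
|---|---|---|
| $c$ | 2 | $1,1,1,1,2,1,1$ |
| $s_3c$ | 3 | $1,1,1,1,2,1,1,1$ |
| $s_4s_3c$ | 4 | $1,1,1,1,2,2,2,2,1$ |
| $s_1s_2s_3s_4c$ | 1 | $1,1,1,1,2,2,2,2,1,1,1$ |

None of these sequences is palindromic, and one of the four nodes is active. This is a contradiction.

Now let root 3 be long in $G_K$. For subdiagrams of $\{1,2,3,4\}$, the argument above used only the finite reflection group, so it transfers by $i\mapsto5-i$. For $K=\{0,1,2,3\}$ it gives $\Delta\subseteq\{0,1\}$. Hence $\Delta=\{0\}$, which is row 1.

#### 3.3.9. Type $G_2$

Only $K=G_2$ needs attention. The Chevalley coefficients along the Schubert chains of its two Grassmannians are $1,1,2,1,1$ and $1,3,2,3,1$. Their initial segments of lengths three and four are not palindromic. By duality for the Chow groups of a smooth projective cellular variety, the Schubert varieties of dimensions three and four are singular (compare [Ku96, Proposition 6.1]).

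Hence $X_\Delta(y)$ is singular for every $y$ of length four and every $\Delta\neq\emptyset$. One of these two elements has an active left descent. This completes the proof of Theorem A. ∎
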